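# A Short Proof of the Nazarov–Tarasov Irreducibility Criterion

Claude

*Autonomous unpublished manuscript*

## Introduction

In this article we give a short proof of the theorems of Nazarov and Tarasov [NT2] on tensor products of modules over the Yangian $\mathrm Y(\mathfrak{gl}_N)$. The tensor factors are the *elementary* modules of Cherednik [C] and Olshanski [O]. Each of them depends on a skew Young diagram and a complex number. Take any product

$$V=V^{(1)}\otimes\dots\otimes V^{(n)}$$

of elementary modules, and let $\zeta\in V$ be the product of their highest weight vectors.

The two main theorems of [NT2] keep their numbers here. Theorem 3.3 concerns arbitrary diagrams. For $k=1,\dots,N-1$ each factor has a finite set $\mathcal X_k\subset\mathbb C$, read off from its Gelfand–Zetlin schemes, and a rational function $Q_k(u)$, read off from its Drinfeld polynomials. The theorem says that $V$ is irreducible if no zero of $Q_k(u)$ for one factor lies in $\mathcal X_k$ for another. Theorem 3.4 concerns rectangular diagrams. It says that $V$ is then irreducible if and only if the intertwining operators

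$$R^{(rs)}:\ V^{(s)}\otimes V^{(r)}\to V^{(r)}\otimes V^{(s)},\qquad r<s,$$

are all invertible.

The hard step in both theorems is to show that $\zeta$ generates $V$. In [NT2] this is done by expanding coproducts of quantum minors into Laurent series, using the formulas of [NT1] for their action. Later work gives more general results by heavier methods. Theorem 3.4 was extended to all skew diagrams in [NT3] through the fusion procedure. For quantum affine algebras, criteria of this kind were obtained in [H1, H2, KKKO] from $q$-characters and normalized $R$-matrices. Chari [Ch] proved cyclicity by moving along extremal vectors and applying the rank one theory at each step; see [T] for Yangians. Gautam and Wendlandt [GW] derived from her argument a cyclicity condition of the same kind as in Theorem 3.3, for any two irreducible modules. An extension to shifted Yangians appears in [KLLPW, Section 5].

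Our proof uses none of these tools. It compares eigenvalues of one quadratic element $H_k$ of the Yangian. Write $V=V^{(1)}\otimes W$, let $\eta$ be the highest weight vector of $W$, and let $U$ be the submodule generated by $\zeta$. Let $f$ be the $k$th lowering operator of $\mathfrak{gl}_N$. If $v\otimes\eta\in U$, then

$$fv\otimes\eta=-\,v\otimes f\eta\qquad\text{in }V/U .$$

Suppose that $v$ is an eigenvector of $H_k$. The left side then confines the eigenvalues of $H_k$ occurring in this vector to a translate of $\mathcal X_k$. The right side confines them to the same translate of the set of zeros of the functions $Q_k(u)$. When these sets are disjoint, the vector is zero. This is the content of Proposition 2.2. Apart from the definitions, we quote only the classical Gelfand–Zetlin theorem and the correspondence between schemes and tableaux.

Several ingredients are borrowed. The element $H_k$ is a variant of the Cartan generator usually denoted by $t_{i,1}$, whose triangular coproduct is well known [GNW]. The calculation in Proposition 3.1 is a version of the resolvent formula for Drinfeld currents [GT, Proposition 3.6]. The passage from $V^{(1)}\otimes\eta$ to $V^{(1)}\otimes W$ is standard. The deduction of irreducibility from cyclicity, by duality and by reordering the factors, follows [NT2]. The comparison of eigenvalues in $V/U$ is, to our knowledge, new.

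## 1. Elementary modules

In this section we fix our conventions, which agree with [NT2], and introduce the elements $H_k$. The algebra $\mathrm Y(\mathfrak{gl}_N)$ is generated by the coefficients of the series $T_{ij}(u)=\delta_{ij}+T_{ij}^{(1)}u^{-1}+T_{ij}^{(2)}u^{-2}+\dots$ with $i,j=1,\dots,N$. Its relations and comultiplication are

$$(u-t)\,[T_{ij}(u),T_{kl}(t)]=T_{kj}(t)\,T_{il}(u)-T_{kj}(u)\,T_{il}(t),\tag{1.1}$$

$$\Delta\bigl(T_{ij}(u)\bigr)=\sum_{a=1}^N T_{ia}(u)\otimes T_{aj}(u).\tag{1.2}$$

Put $E_{ij}=T_{ji}^{(1)}$. By (1.1),

$$[E_{ij},T_{kl}(u)]=\delta_{jl}\,T_{ki}(u)-\delta_{ik}\,T_{jl}(u).\tag{1.3}$$

So the $E_{ij}$ obey the relations of $\mathfrak{gl}_N$. By (1.3), commutators with them produce all the series $T_{kl}(u)$ from $T_{11}(u)$. Hence *the Yangian is generated by $\mathfrak{gl}_N$ and the coefficients of $T_{11}(u)$.*

For $k=1,\dots,N-1$ define the element of weight zero

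$$H_k=\tfrac12E_{kk}(E_{kk}+3-2k)+\sum_{i<k}E_{ki}E_{ik}-T_{kk}^{(2)}.\tag{1.4}$$

**Proposition 1.1.** *We have*

$$\Delta(H_k)=H_k\otimes1+1\otimes H_k+\sum_{i<k}E_{ki}\otimes E_{ik}-\sum_{j>k}E_{jk}\otimes E_{kj}.$$

*Proof.* The first two summands of (1.4) contribute the cross terms $E_{kk}\otimes E_{kk}+\sum_{i<k}(E_{ki}\otimes E_{ik}+E_{ik}\otimes E_{ki})$. By (1.2), the third contributes $-\sum_a E_{ak}\otimes E_{ka}$. $\square$

All our modules are finite-dimensional and are sums of weight subspaces for $\mathfrak{gl}_N$. Call $\eta\in W$ a *top vector* if it spans a weight subspace, and every weight of $W$ is obtained from that of $\eta$ by subtracting simple roots. Then $T_{ij}(u)\eta=0$ for $i>j$, and $\eta$ is an eigenvector of all $T_{ii}(u)$ and $H_k$. A tensor product of top vectors is a top vector.

Now let $M\ge0$, and let $F_{ab}$ be the matrix units of $\mathfrak{gl}_{M+N}$. Take dominant integral weights $\lambda$ of $\mathfrak{gl}_{M+N}$ and $\mu$ of $\mathfrak{gl}_M$. In the irreducible $\mathfrak{gl}_{M+N}$-module $V_\lambda$, consider the space of $\mathfrak{gl}_M$-highest vectors of weight $\mu$, and assume that it is not zero. For $h\in\mathbb C$, the *elementary module* $V_{\lambda,\mu}(h)$ is this space with the following action [C, O, NT2]. Form the matrix with the entries $\delta_{ab}+F_{ba}/(u+h)$, and let the matrix $\bigl(T_{ij}(u)\bigr)$ act as the inverse of the lower right $N\times N$ block of its inverse. Expanding this Schur complement, we get

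$$T_{ij}(u)\mapsto\delta_{ij}+\sum_{s\ge1}\frac{(-1)^{s-1}}{(u+h)^s}\sum_{a_1,\dots,a_{s-1}\le M}F_{a_1,M+i}\,F_{a_2a_1}\cdots F_{M+j,a_{s-1}}.\tag{1.5}$$

For $s=1$ the inner sum means $F_{M+j,M+i}$. In particular, $E_{ij}$ acts as $F_{M+i,M+j}$.

A *scheme* is an array $\Lambda$ of integers $\lambda_{mi}$, where $1\le i\le m\le M+N$, such that $\lambda_{M+N,i}=\lambda_i$ and $\lambda_{mi}\ge\lambda_{m-1,i}\ge\lambda_{m,i+1}$. The Gelfand–Zetlin theorem [GZ] provides a basis of vectors $\xi_\Lambda$ in $V_\lambda$ with the following properties; see [Mo, Section 2].

- **(a)** For each $m$, the vector $\xi_\Lambda$ lies in an irreducible $\mathfrak{gl}_m$-submodule of highest weight $(\lambda_{m1},\dots,\lambda_{mm})$.
- **(b)** The vector $F_{m+1,m}\,\xi_\Lambda$ is a combination, with all coefficients non-zero, of the vectors $\xi_{\Lambda^-}$. Here $\Lambda^-$ runs through the schemes obtained by decreasing one entry of the $m$th row of $\Lambda$ by $1$.
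- **(c)** The matrices of $F_{ab}$ and $F_{ba}$ in this basis are real and mutually transposed.

Let $\mathcal S$ be the set of schemes with $\lambda_{mi}=\mu_i$ for $m\le M$. The vectors $\xi_\Lambda$ with $\Lambda\in\mathcal S$ form a basis of $V_{\lambda,\mu}(h)$. Fix $k\in\{1,\dots,N-1\}$. Whenever $\Lambda^-\in\mathcal S$ is obtained from $\Lambda\in\mathcal S$ by decreasing the entry $\lambda_{M+k,i}$ by $1$, form the number

$$x=i-h-\lambda_{M+k,i}-1.\tag{1.6}$$

Let $\mathcal X_k$ be the set of all these numbers.

**Proposition 1.2.** *The element $H_k$ acts diagonally in the basis $\xi_\Lambda$. Its eigenvalue on $\xi_{\Lambda^-}$ minus its eigenvalue on $\xi_\Lambda$ is the number* (1.6).

*Proof.* Put $m=M+k$. By (1.5), the element $-T_{kk}^{(2)}$ acts as

$$hF_{mm}+\sum_{a\le M}F_{am}F_{ma}=(h-M)F_{mm}+\sum_{a\le M}F_{ma}F_{am}+|\mu| ,$$

where $|\mu|=\mu_1+\dots+\mu_M$. Therefore $H_k$ acts as $K_m-K_{m-1}+|\mu|$, where

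$$K_m=\tfrac12\sum_{b\le m}F_{bb}(F_{bb}+3-2b+2h)+\sum_{a<b\le m}F_{ba}F_{ab}.$$

This is the Casimir element $\frac12\sum_{a,b\le m}F_{ab}F_{ba}$ plus a multiple of $F_{11}+\dots+F_{mm}$. So it commutes with $\mathfrak{gl}_m$, and by (a) it multiplies $\xi_\Lambda$ by $\frac12\sum_i\lambda_{mi}(\lambda_{mi}+3-2i+2h)$. Decreasing $\lambda_{mi}$ by $1$ adds (1.6) to this number and does not affect the eigenvalue of $K_{m-1}$. $\square$

The set $\mathcal S$ is closed under entrywise maximum, so it has a greatest element $\Lambda^\circ$. The next fact is known [NT1]. We include a proof to keep the article self-contained.

**Proposition 1.3.** *The vector $\xi_{\Lambda^\circ}$ is a top vector and generates $V_{\lambda,\mu}(h)$.*

*Proof.* By (a), the element $E_{11}+\dots+E_{kk}$ multiplies $\xi_\Lambda$ by $\sum_i\lambda_{M+k,i}-|\mu|$. So $\xi_{\Lambda^\circ}$ is a top vector.

The numbers (1.6) for a given scheme and a given $k$ are distinct. By (b) and Proposition 1.2, a submodule containing $\xi_\Lambda$ therefore contains each $\xi_{\Lambda^-}$ with $\Lambda^-\in\mathcal S$. It remains to see that every $\Lambda\ne\Lambda^\circ$ in $\mathcal S$ has an entry which can be increased. Choose $\lambda_{mi}<\lambda^\circ_{mi}$ with $2i-m$ minimal. Its upper bounds, $\lambda_{m+1,i}$ and (for $i>1$) $\lambda_{m-1,i-1}$, are the same as in $\Lambda^\circ$, so they exceed $\lambda_{mi}$. $\square$

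## 2. Cyclic vectors

In this section we prove the cyclicity statement on which both theorems rest. Whenever an index $k$ is fixed, we write

$$H=H_k,\qquad e=E_{k,k+1},\qquad f=E_{k+1,k}.$$

Let $W$ be a module with a top vector $\eta$, and let $H\eta=\alpha\eta$. Denote by $W_k$ the weight subspace whose weight is that of $\eta$ minus the $k$th simple root. Then $f\eta\in W_k$ and $eW_k\subset\mathbb C\eta$, while all other $E_{ij}$ with $i<j$ annihilate $W_k$. Consider the operator

$$G=H-\alpha+fe\quad\text{on}\quad W_k .$$

Let $\mathcal Z_k(W)$ be the set of its eigenvalues on the subspace $\mathbb C[G]\,f\eta$.

For a vector $v$ of any module and for $w\in W_k$, Proposition 1.1 gives

$$(H-\alpha)(v\otimes\eta)=Hv\otimes\eta,\tag{2.1}$$

$$(H-\alpha)(v\otimes w)=Hv\otimes w+v\otimes Gw-f(v\otimes ew).\tag{2.2}$$

Indeed, the only cross term surviving in (2.2) is $-fv\otimes ew$, and it equals $v\otimes few-f(v\otimes ew)$.

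**Proposition 2.1.** *If $L$ and $W$ have top vectors, then $\mathcal Z_k(L\otimes W)\subset\mathcal Z_k(L)\cup\mathcal Z_k(W)$.*

*Proof.* Let $\xi$ and $\eta$ be the top vectors. For $v\in L_k$ and $w\in W_k$, formulas (2.1) and (2.2) give

$$G(v\otimes\eta)=Gv\otimes\eta+ev\otimes f\eta,\qquad G(\xi\otimes w)=\xi\otimes Gw .$$

Here $ev\in\mathbb C\xi$. So $G$ acts block triangularly on the direct sum of $(\mathbb C[G]f\xi)\otimes\eta$ and $\xi\otimes(\mathbb C[G]f\eta)$, and its diagonal blocks are the operators $G$ of the two factors. This sum contains $f(\xi\otimes\eta)$. $\square$

From now on $V=V^{(1)}\otimes\dots\otimes V^{(n)}$ is a product of elementary modules, and $\zeta=\zeta^{(1)}\otimes\dots\otimes\zeta^{(n)}$ is its top vector. Let $\mathcal X_k^{(s)}$ and $\mathcal Z_k^{(s)}$ be the sets $\mathcal X_k$ and $\mathcal Z_k$ of the factor $V^{(s)}$.

**Proposition 2.2.** *Suppose that $\mathcal X_k^{(r)}\cap\mathcal Z_k^{(s)}=\varnothing$ for $k=1,\dots,N-1$ and all $r<s$. Then $\zeta$ generates $V$.*

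*Proof.* We use induction on $n$, starting from Proposition 1.3. Write $V=L\otimes W$ with $L=V^{(1)}$. The top vector $\eta$ of $W$ generates $W$ by induction, and $\mathcal Z_k(W)$ is disjoint from $\mathcal X_k^{(1)}$ by Proposition 2.1. Let $U\subset V$ be the submodule generated by $\zeta$. Put

$$L'=\{\,v\in L\mid v\otimes\eta\in U\,\}.$$

By (1.2) and (2.1), the elements $E_{ij}$ with $i\le j$, the elements $H_k$ and the series $T_{11}(u)$ all preserve $L\otimes\eta$. They act there as on $L$, up to adding a scalar or multiplying by an invertible scalar series. So they preserve $L'$.

Let us show that each $f=E_{k+1,k}$ also preserves $L'$. Since $H$ is diagonalizable on $L'$, it suffices to treat $v\in L'$ with $Hv=\beta v$. Let $D$ be the operator $H-\alpha-\beta$ on $V$, and let $\equiv$ denote congruence modulo $U$. We have $v\otimes\eta\in U$, hence $v\otimes ew\in U$ for all $w\in W_k$. Applying $f$ to the first inclusion and using the second in (2.2), we get

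$$fv\otimes\eta\equiv-\,v\otimes f\eta,\qquad D(v\otimes w)\equiv v\otimes Gw .$$

As $D$ preserves $U$, these congruences and (2.1) give, for every polynomial $p$,

$$\bigl(p(H-\beta)fv\bigr)\otimes\eta=p(D)(fv\otimes\eta)\equiv-\,v\otimes p(G)f\eta .\tag{2.3}$$

Since $\mathcal X_k^{(1)}$ and $\mathcal Z_k(W)$ are disjoint, we can choose $p$ so that $p(G)f\eta=0$ and $p=1$ on $\mathcal X_k^{(1)}$. By (b) and Proposition 1.2, the vector $fv$ is a sum of eigenvectors of $H-\beta$ with eigenvalues in $\mathcal X_k^{(1)}$. So (2.3) reads $fv\otimes\eta\equiv0$, as required.

Thus $L'$ is preserved by $\mathfrak{gl}_N$ and by $T_{11}(u)$, and so is a submodule. It contains $\zeta^{(1)}$, whence $L'=L$. In other words, $\eta$ belongs to

$$W'=\{\,w\in W\mid L\otimes w\subset U\,\}.$$

By (1.2), the difference $T_{ij}^{(s)}(v\otimes w)-v\otimes T_{ij}^{(s)}w$ lies in the sum of $L\otimes w$ and the subspaces $L\otimes T_{aj}^{(r)}w$ with $r<s$. Induction on $s$ shows that every $T_{ij}^{(s)}$ preserves $W'$. Hence $W'=W$ and $U=V$. $\square$

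Put $V^{\rm op}=V^{(n)}\otimes\dots\otimes V^{(1)}$. A vector is *cocyclic* if it belongs to every non-zero submodule. A module with a vector that is both cyclic and cocyclic is irreducible.

**Proposition 2.3.** *If $V^{\rm op}$ is generated by its top vector, then $\zeta$ is cocyclic in $V$.*

*Proof.* Give each factor the bilinear form for which the basis $\xi_\Lambda$ is orthonormal. By (c) and (1.5), the operators $T_{ij}(u)$ and $T_{ji}(u)$ on that factor are adjoint. The product of the forms pairs $V$ with $V^{\rm op}$, and by (1.2) it makes $T_{ij}(u)$ on $V$ adjoint to $T_{ji}(u)$ on $V^{\rm op}$. So the annihilator $U^\perp$ of a submodule $U\subset V$ is a submodule of $V^{\rm op}$. If $\zeta\notin U$, then the weight of $\zeta$ does not occur in $U$, and $U^\perp$ contains the top vector. Then $U^\perp=V^{\rm op}$ and $U=0$. $\square$

## 3. Irreducibility conditions

In this section we compute the sets $\mathcal Z_k$ and deduce the two theorems. Let $L=V_{\lambda,\mu}(h)$ and $\xi=\xi_{\Lambda^\circ}$. Write $T_{ii}(u)\xi=\rho_i(u)\xi$ and put

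$$Q_k(u)=\rho_{k+1}(u-k+1)\big/\rho_k(u-k+1).$$

This is the function $P_k(u)/P_k(u+1)$ of [NT2], where $P_k$ is the $k$th Drinfeld polynomial of $L$.

**Proposition 3.1.** *The set $\mathcal Z_k(L)$ is the set of zeros of $Q_k(u)$.*

*Proof.* Take the relation (1.1) for $[T_{k,k+1}(u),T_{kk}(t)]$. Its coefficient at $t^{-1}$, together with (1.3), gives

$$[T_{kk}^{(2)},T_{k,k+1}(u)]=f\,T_{kk}(u)-T_{k,k+1}(u)\,(u+E_{kk}).$$

Put $\psi(u)=T_{k,k+1}(u)\xi$; its coefficients lie in $L_k$. Let $E_{kk}\xi=\nu\xi$ and $H\xi=\alpha\xi$. The value of the first summand of (1.4) on $L_k$ is its value on $\xi$ plus $k-1-\nu$. The second summand vanishes on both. Hence the displayed relation and (1.3) give respectively

$$(H-\alpha)\psi(u)=(u+k-1)\psi(u)-\rho_k(u)f\xi,\qquad e\psi(u)=\bigl(\rho_k(u)-\rho_{k+1}(u)\bigr)\xi .$$

Therefore $(u+k-1-G)\psi(u)=\rho_{k+1}(u)f\xi$. Solving for $\psi(u)$, applying $e$ and shifting $u$, we obtain

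$$e\,(u-G)^{-1}f\xi=\bigl(Q_k(u)^{-1}-1\bigr)\xi .\tag{3.1}$$

The basis vectors in $L_k$ correspond to the schemes obtained from $\Lambda^\circ$ by decreasing one entry of row $M+k$ by $1$. By Proposition 1.2 and (c), the matrix of $G+h$ in this basis is real and symmetric. So $f\xi=\sum_{y\in\mathcal Z_k(L)}w_y$, where the $w_y$ are non-zero, real, mutually orthogonal vectors with $Gw_y=yw_y$. Pairing (3.1) with $\xi$ gives

$$Q_k(u)^{-1}=1+\sum_{y\in\mathcal Z_k(L)}\frac{\langle w_y,w_y\rangle}{u-y},$$

and all the residues are positive. $\square$

For rectangular diagrams we do not need this calculation. Put $\lambda_{mi}=\lambda_{M+N}$ for $i>m$, and $\mu_i=\lambda_{M+N}$ for $i>M$. The diagram $\lambda/\mu$ consists of the boxes $(i,j)$ with $1\le i\le M+N$ and $\mu_i<j\le\lambda_i$. The *content* of the box $(i,j)$ is $j-i$.

Given $\Lambda\in\mathcal S$, write $k$ in the boxes with $\lambda_{M+k-1,i}<j\le\lambda_{M+k,i}$. This identifies $\mathcal S$ with the set of semistandard tableaux of shape $\lambda/\mu$ with entries $1,\dots,N$; see [M, Section I.5]. The eigenvalue of $E_{kk}$ is the number of entries $k$ plus $\lambda_{M+N}$. Passing from $\Lambda$ to $\Lambda^-$ replaces one entry $k$ by $k+1$. If its box has content $c$, then the number (1.6) is $-h-c-1$.

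**Proposition 3.2.** *Let $\lambda/\mu$ be a rectangle, and let $z$ be $h$ plus the content of its top left box. Then*

$$\mathcal X_k\subset\{\,k-z-2,\ k-z-3,\ \dots\},\qquad \mathcal Z_k(L)\subset\{\,k-z-1\,\}.$$

*Proof.* An entry $k$ can only stand in the first $k$ rows of the rectangle. So its box satisfies $h+c\in z-k+1+\mathbb Z_{\ge0}$, which gives the first inclusion.

Let the rectangle have $l$ rows and $q$ columns. In the tableau of $\Lambda^\circ$ the $i$th row is filled with $i$. Only the entry in the bottom right box can be increased, and there $h+c=z+q-l$. So $f\xi=0$ unless $k=l$. For $k=l$ we have $(H-\alpha)f\xi=(k-z-q-1)f\xi$ by Proposition 1.2, and $ef\xi=q\,\xi$. Hence $Gf\xi=(k-z-1)f\xi$. $\square$

For the empty diagram both sets are empty, and we may take any $z$.

Now return to the product $V$, and let $Q_k^{(s)}(u)$ be the function $Q_k(u)$ of the factor $V^{(s)}$. The next theorem comprises Propositions 3.1 and 3.2 and Theorem 3.3 of [NT2]. (The arXiv text misprints the range of $k$ as $1\le k<n$.)

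**Theorem 3.3.** *Consider the following condition on an ordered pair $(r,s)$:*

$$Q_k^{(s)}(x)\ne0\quad\text{for all}\ \ x\in\mathcal X_k^{(r)}\ \ \text{and}\ \ k=1,\dots,N-1 .$$

*If it holds for all $r<s$, then $\zeta$ is cyclic in $V$. If it holds for all $r>s$, then $\zeta$ is cocyclic. If it holds for all $r\ne s$, then $V$ is irreducible.*

*Proof.* By Proposition 3.1 the condition means that $\mathcal X_k^{(r)}\cap\mathcal Z_k^{(s)}=\varnothing$ for all $k$. So the first assertion is Proposition 2.2. The second follows from Proposition 2.2 for $V^{\rm op}$ and Proposition 2.3. The third follows from the first two. $\square$

The operators $R^{(rs)}$ of [NT2] are leading Laurent coefficients of $R$-matrices. Composed with the exchange of the two factors, they are non-zero homomorphisms $V^{(s)}\otimes V^{(r)}\to V^{(r)}\otimes V^{(s)}$. We need nothing else about them, so we state the criterion for any such maps.

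**Theorem 3.4.** *Let the diagrams of $V^{(1)},\dots,V^{(n)}$ be rectangles. For each $r<s$ let $R^{(rs)}:V^{(s)}\otimes V^{(r)}\to V^{(r)}\otimes V^{(s)}$ be a non-zero homomorphism of $\mathrm Y(\mathfrak{gl}_N)$-modules. Then $V$ is irreducible if and only if all the $R^{(rs)}$ are invertible.*

*Proof.* Suppose that $V$ is irreducible, and fix $r<n$. The product $V^{(r)}\otimes V^{(r+1)}$ is irreducible, since a proper non-zero submodule of it would yield one of $V$. So $R^{(r,r+1)}$ is surjective, hence invertible. Exchanging these two factors gives a module isomorphic to $V$, in which $V^{(r)}$ stands immediately before $V^{(r+2)}$. Repeating the argument shows that $R^{(rs)}$ is invertible for every $s>r$.

Conversely, suppose that all the $R^{(rs)}$ are invertible. Then the products of our modules taken in all possible orders are isomorphic, and the isomorphisms take top vectors to top vectors. Let $z^{(s)}$ be the number $z$ of Proposition 3.2 for $V^{(s)}$. Choose an order in which the real parts of these numbers do not increase. If $V^{(r)}$ precedes $V^{(s)}$ in this order and $x\in\mathcal X_k^{(r)}$, then

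$$\operatorname{Re}x\le k-2-\operatorname{Re}z^{(r)}<k-1-\operatorname{Re}z^{(s)},$$

so that $x\notin\mathcal Z_k^{(s)}$. By Proposition 2.2 the product in this order is generated by its top vector. The same is then true of $V$ and of $V^{\rm op}$. By Proposition 2.3 the module $V$ is irreducible. $\square$

Applying Theorem 3.4 also to each pair of factors, we see that a product of rectangular modules is irreducible if and only if all its pairwise products are. The values of the parameters at which $R^{(rs)}$ degenerates are found in [NT2, Theorem 2.3]. That is a separate result, which is neither used nor reproved here.
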